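\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\crk}{\mathrm{crk}}
\newcommand{\al}{\mathrm{al}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caW}{\mathcal{W}}
\newcommand{\caF}{\mathcal{F}}

\title{Waring loci and a sharp splitting theorem for direct sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

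\begin{abstract}
Let $F$ be a sum of forms of degree $d\geq 3$ in disjoint sets of variables, each of which is $e$-computable for some $e$. Monomials and binary forms are examples. We prove that the Waring rank is additive and that every Waring decomposition of $F$ with fewer than $\rk(F)+d-2$ terms is a sum of decompositions of the summands. This bound is optimal for every such $F$. In particular, the Waring loci version of Strassen's conjecture holds for all sums of pairwise coprime monomials, which answers a question of Carlini, Catalisano and Oneto. The theorem holds for a wider class of summands, and we also give results in which one summand is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a polynomial ring over $\CC$ and let $F\in S_d$ be a form of degree $d$. Throughout the paper $d\geq 3$. By a \emph{decomposition} of $F$ of \emph{length} $r$ we mean an identity
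\[F=L_1^d+\ldots+L_r^d\]
in which the $L_j$ are non-zero, pairwise non-proportional linear forms. The least possible length is the \emph{Waring rank} $\rk(F)$, and decompositions of that length are \emph{minimal}. The points $[L_j]$ occurring in minimal decompositions form the \emph{Waring locus} $\caW_F\subset\PP(S_1)$. Its complement is the \emph{forbidden locus} $\caF_F$.

We study sums $F=F_1+\ldots+F_s$, with $s\geq 2$, where the $F_i$ are non-zero forms of degree $d$ in polynomial rings $S^{[i]}$ with disjoint sets of variables.

\begin{definition}
A decomposition of $F_1+\ldots+F_s$ \emph{splits} if each of its linear forms belongs to one of the rings $S^{[i]}$.
\end{definition}

The symmetric Strassen conjecture predicts that $\rk(F)=\sum\rk(F_i)$. Carlini, Catalisano and Oneto \cite{CCO} and Teitler \cite{T} considered the stronger conjecture that all minimal decompositions of $F$ split, or equivalently that $\caW_F=\bigcup\caW_{F_i}$. Some hypothesis on the summands has to be expected: Shitov disproved additivity for tensors \cite{Sh1}, and his preprint \cite{Sh2} reports counterexamples for cubic forms.

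Additivity is known for sums of coprime monomials \cite{CCG}, and for two summands when both are binary or one is a power \cite{CCC}. It is also known for forms which are $e$-computable with a common $e$ and have no apolar form of degree $e$ \cite{CCCGW}. Li recently proved it for two cubics of small rank and for two general cubics \cite{Li1,Li2}.

Less is known about splitting. Teitler obtained it under a catalecticant condition \cite{T}. In \cite[Theorem 4.6]{CCO} it is proved for five families of summands, which leave out the monomials with an exponent equal to one. These monomials are handled in \cite[Theorem 5.1]{CCO} for sums of two monomials only, and the general case is the first open problem in \cite[Section 5.1]{CCO}.

In Section \ref{sec:comp} we define \emph{computable} forms. They include:
\begin{enumerate}
\item all monomials and all binary forms;
\item the remaining families of \cite[Theorem 4.6]{CCO}, and the Vandermonde determinants;
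\item all reducible cubics, and the curvilinear forms of Example \ref{ex:curv};
\item all forms which are $e$-computable for some $e$.
\end{enumerate}
The forms in (1)--(3) belong to the subclass of \emph{linearly computable} forms. Our main result proves the conjecture for computable summands and finds the exact length at which splitting stops.

\begin{theorem}\label{main}
Let $F=F_1+\ldots+F_s$, where every $F_i$ is computable. Then:
\begin{enumerate}[\rm(i)]
\item $\rk(F)=\sum\rk(F_i)$ and $\caW_F=\bigcup\caW_{F_i}$;
\item every decomposition of $F$ of length less than $\rk(F)+d-2$ splits;
\item some decomposition of $F$ of length $\rk(F)+d-2$ does not split.
\end{enumerate}
\end{theorem}

The integer $e$ may vary with the summand, so even the additivity statement goes beyond \cite{CCCGW}. For $x_1^d+\ldots+x_s^d$, part (ii) can be deduced from the splitting theorem of Lovitz and Petrov \cite{LP}.

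We can also drop computability for one summand. We write $\crk$ for the cactus rank.

\begin{theorem}\label{onesided}
Let $F=F_1+\ldots+F_s$, where $F_1,\ldots,F_{s-1}$ are linearly computable and $F_s$ is any form, with $n$ essential variables.
\begin{enumerate}[\rm(i)]
\item We have $\rk(F)\geq\sum_{i<s}\rk(F_i)+\crk(F_s)$. Thus the rank is additive whenever $\rk(F_s)=\crk(F_s)$.
\item If $n\leq 3$, or if $\rk(F_s)\leq n+3d-6$, then all the conclusions of Theorem \ref{main} hold.
\end{enumerate}
\end{theorem}

Section \ref{sec:basics} recalls what we need from apolarity.

Section \ref{sec:comp} introduces computable forms and bounds how much their rank can drop when a form with few derivatives is subtracted.

Section \ref{sec:strassen} contains the proof of Theorem \ref{main}.

Section \ref{sec:loci} describes the Waring loci of sums of coprime monomials. It also treats the forms $x_0^a(x_1^2+\ldots+x_n^2)$ and $x_0^a(x_0^2+\ldots+x_n^2)$, which are the other half of the open problem mentioned above.

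Section \ref{sec:more} contains the proof of Theorem \ref{onesided} and some questions.

\section{Basics}\label{sec:basics}

Our reference for apolarity is \cite{IK}. The ring $T=\CC[X_0,\ldots,X_n]$ acts on $S=\CC[x_0,\ldots,x_n]$ by $X_i\circ F=\partial F/\partial x_i$, and $F^\perp\subset T$ is the annihilator of $F$. We regard elements of $T$ as polynomial functions on $S_1$. A finite subscheme $\XX\subset\PP(S_1)$ is \emph{apolar} to $F$ if $I_\XX\subset F^\perp$, and $\crk(F)$ is the least length of such a scheme.

\begin{lemma}[Apolarity Lemma]
A finite set $\{[L_1],\ldots,[L_r]\}$ is apolar to $F\in S_d$ if and only if $F$ is a linear combination of $L_1^d,\ldots,L_r^d$.
\end{lemma}

We write $\ell(M)$ for the dimension over $\CC$ of a $T$-module $M$. For a non-zero $F\in S_d$, the Hilbert function $h_F$ of $T/F^\perp$ satisfies $h_F(k)=h_F(d-k)$, and $h_F(1)$ is the number of essential variables of $F$. The \emph{apolar length}
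\[\al(F)=\ell(T/F^\perp)\]
is the dimension of the space of derivatives of $F$ of all orders. Hence $\al(F)\geq d+1$, with equality when $F$ is a power of a linear form.

We use two more classical facts. Any $d+1$ pairwise non-proportional linear forms have linearly independent $d$-th powers. A binary form of degree $d$ has rank at most $d$, with equality only for the forms $LM^{d-1}$ with $L,M$ linear (Sylvester).

\section{Computable forms}\label{sec:comp}

\subsection{A lower bound for the rank}

A \emph{test of degree $e\geq1$} is a sequence $U_1,\ldots,U_m$ of subspaces of $T_e$. Let $J_j$ be the ideal generated by $U_1,\ldots,U_j$, and put $J_0=(0)$. For $F\in S_d$ and general elements $t_j\in U_j$ we set
\[
\fa=(F^\perp:J_m)+\sum_{j=1}^m t_j\cdot(F^\perp:J_{j-1}),
\qquad
\rho(F)=\frac1e\,\ell(T/\fa).
\]
The number $\rho(F)$ depends on the test. Note that $\fa$ contains $F^\perp$ and $T_d$.

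\begin{proposition}\label{prop:sum}
If $F=H_1+\ldots+H_r$, where the $H_l\in S_d$ are arbitrary non-zero forms, then for every test of degree $e$
\[
\rho(F)\leq\sum_{l=1}^r\left(1+\frac{\al(H_l)-d-1}{e}\right).
\]
In particular, $\rho(F)\leq\rk(F)$.
\end{proposition}

\begin{proof}
Define the \emph{level} of $H_l$ as the least $j$ with $U_j\circ H_l\neq0$, or as $m+1$ if there is none. Number the $H_l$ so that the levels do not decrease. Put $N_0=T$ and $N_l=H_1^\perp\cap\ldots\cap H_l^\perp$. Since $N_r\subset F^\perp\subset\fa$, we have
\[
\ell(T/\fa)=\sum_{l=1}^r\ell(E_l),\qquad E_l=(N_{l-1}+\fa)/(N_l+\fa).
\]
It suffices to show that $\ell(E_l)\leq\al(H_l)-(d-e+1)$.

Let $j$ be the level of $H_l$. The ideal $N_{l-1}$ annihilates $H_1,\ldots,H_{l-1}$, and $J_{j-1}$ annihilates $H_l,\ldots,H_r$. Hence $N_{l-1}\subset F^\perp:J_{j-1}$. If $j=m+1$, this gives $E_l=0$.

If $j\leq m$, it gives $t_jE_l=0$. So $E_l$ is a quotient of $N/t_jN$, where $N=N_{l-1}/N_l$ is an ideal of $A=T/H_l^\perp$. Therefore
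\[
\ell(E_l)\leq\ell(N/t_jN)=\ell(0:_Nt_j)\leq\ell(0:_At_j)=\al(H_l)-\ell(t_jA).
\]
As $t_j$ is general, $t_j\circ H_l$ is a non-zero form of degree $d-e$. Thus $\ell(t_jA)=\al(t_j\circ H_l)\geq d-e+1$, as required.

For the last assertion, apply the inequality to a minimal decomposition.
\end{proof}

\begin{corollary}\label{cor:sum}
Suppose that $F-H$ is a sum of $p$ powers of linear forms, with $H\neq 0$. Then
\begin{align}
\rho(F)&\leq p+\big(\al(H)-2\big)-(d-2)&&\text{for every test,}\label{eq:one}\\
\rho(F)&\leq p+\frac{\al(H)-1}{2}-\frac{d-2}{2}&&\text{for every test of degree }e\geq2.\label{eq:two}
\end{align}
\end{corollary}

\begin{proof}
We have $\rho(F)\leq p+1+(\al(H)-d-1)/e$, and $\al(H)-d-1\geq0$.
\end{proof}

\begin{definition}
A non-zero form $F$ is \emph{computable} if $\rho(F)=\rk(F)$ for some test. It is \emph{linearly computable} if the test can be taken of degree one.
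\end{definition}

\begin{remark}
For $m=1$ we have $\fa=(F^\perp:J_1)+(t_1)$. In this case $\rho(F)\leq\rk(F)$ is the bound of \cite[Section 3]{CCCGW}, which builds on \cite{RS,CCG}, and equality is the definition of an \emph{$e$-computable} form. Counting separately the points on and off a hyperplane, which longer tests iterate, is an idea used in \cite{BT}.
\end{remark}

\subsection{Examples}

By \cite[Section 4]{CCCGW}, the following forms are $1$-computable, hence linearly computable:
\begin{enumerate}
\item monomials, binary forms and Vandermonde determinants;
\item $x_0^a(x_1^b+\ldots+x_n^b)$ and $x_0^a(x_0^b+\ldots+x_n^b)$, for $b,n\geq2$ and $a+1\geq b$;
\item $x_0^aG(x_1,\ldots,x_n)$, when $a\geq1$ and $G^\perp$ is a complete intersection generated in degrees at least $a+1$.
\end{enumerate}
These cover all the summands in \cite[Theorems 4.6 and 5.1]{CCO}. Longer tests give further examples.

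\begin{example}[Curvilinear forms]\label{ex:curv}
Let $F$ be the coefficient of $\tau^m$ in $(x_0+x_1\tau+\ldots+x_m\tau^m)^d$, with $m\geq1$. Averaging over the roots of unity of order dividing $m(d-1)+1$ extracts this coefficient, so $\rk(F)\leq m(d-1)+1$.

Take $U_j=\langle X_{m+1-j}\rangle$ for $1\leq j\leq m$. A form $\theta\in T$ of degree less than $d$ lies in $F^\perp:J_j$ if and only if $\tau^j$ divides $\theta(1,\tau,\ldots,\tau^m)$. Hence $\fa=F^\perp:J_m$, and $T/\fa$ has dimension $m$ in each of the degrees $1,\ldots,d-1$. Thus $\rho(F)=m(d-1)+1$, and $F$ is linearly computable.

For $m=2$ and $d=3$ we get the plane cubic of rank five, which is not $e$-computable for any $e$. Indeed, $\al(F)=8$, so a one-step test with $\rho(F)=5$ would have $e=1$ and $\al(t_1\circ F)\leq3$. This forces $U_1=\langle X_2\rangle$, for which $\rho(F)=3$.
\end{example}

\begin{example}[Reducible cubics]
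By \cite{CGV}, a reducible cubic with $n+1\geq3$ essential variables is equivalent either to a form in (2) or to $F=x_0(x_0x_1+x_2^2+\ldots+x_n^2)$, and the latter has rank $2n+1$. Take $U_1=\langle X_1\rangle$ and $U_2=\langle X_2,\ldots,X_n\rangle$. Then $F^\perp:J_1=(X_0^3,X_1,\ldots,X_n)$, and $\fa=F^\perp:J_2$ is the annihilator of $x_0^2,x_0x_2,\ldots,x_0x_n$. The Hilbert function of $T/\fa$ is $(1,n,n)$. So every reducible cubic is linearly computable.
\end{example}

\section{Strassen's conjecture}\label{sec:strassen}

Let $S=S^{[1]}\otimes\cdots\otimes S^{[s]}$ and $T=T^{[1]}\otimes\cdots\otimes T^{[s]}$, and let $\fm\subset T$ and $\fm_i\subset T^{[i]}$ be the ideals generated by the variables. Apolar ideals and tests for $F_i\in S^{[i]}_d$ are taken in $T^{[i]}$. For $\theta\in T$, let $\theta^{[i]}$ be obtained by setting the variables outside $T^{[i]}$ to zero. Through this map every $T^{[i]}$-module is a $T$-module.

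A point of $\PP(S_1)$ \emph{involves} $i$ if some variable of $T^{[i]}$ does not vanish at it. It is \emph{pure of type $i$} if it involves only $i$, and \emph{mixed} if it involves at least two indices.

The next proposition is the main step. It shows that a summand with no pure points needs a number of points comparable with its apolar length.

\begin{proposition}\label{prop:count}
Let $\{1,\ldots,s\}=\caC\sqcup\caD$ and let $F_i\in S^{[i]}_d$. For $i\in\caC$, assume that $F_i\neq 0$ and fix a test of degree one. Put $\caD'=\{i\in\caD:F_i\neq0\}$. Let $\XX$ be a finite set apolar to $F=\sum F_i$ and containing no pure point whose type is in $\caD$. Then
\begin{equation}\label{eq:many}
|\XX|\geq\sum_{i\in\caC}\rho(F_i)+\sum_{i\in\caD'}\frac{\al(F_i)-1}{2}.
\end{equation}
If $\caD'=\{k\}$, then
\begin{equation}\label{eq:single}
|\XX|\geq\sum_{i\in\caC}\rho(F_i)+\al(F_k)-2.
\end{equation}
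\end{proposition}

\begin{proof}
By appending zero subspaces we may assume that all the tests have the same length $m$. For $i\in\caC$ we denote the corresponding data by $U_{i,j}$, $J_{i,j}$, $t_{i,j}$ and $\fa_i$. Being general, $t_{i,j}$ vanishes at a point of $\XX$ only if all of $U_{i,j}$ does.

\smallskip
\emph{Step 1: a module $Q$.} For $i\in\caC\cup\caD'$, let $M_i=\fm_i/(F_i^\perp+\fm_i^d)$, so that $\ell(M_i)=\al(F_i)-2$. For $i\in\caC$, let $Q_i$ be the quotient of $M_i$ by the image of $(\fa_i)_{\geq2}$.

We claim that $\ell(Q_i)\geq\rho(F_i)$. If $J_{i,m}\circ F_i=0$, then $\rho(F_i)=0$. Otherwise, let $j$ be least with $U_{i,j}\circ F_i\neq0$. Then $t_{i,j}$ is a linear form which lies in $\fa_i$ but not in $F_i^\perp$. So $Q_i$ is strictly larger than $T^{[i]}/\fa_i$ in degree one, which makes up for the missing degree zero. In degrees at least two these modules agree, and the claim follows.

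Set
\[Q=\bigoplus_{i\in\caC}Q_i\oplus\bigoplus_{i\in\caD'}M_i.\]
The map $\varphi:\fm\to Q$ given by $\theta\mapsto(\theta^{[i]})_i$ is a surjection of graded $T$-modules. If $\theta\in F^\perp$ has degree between $1$ and $d-1$, then $0=\theta\circ F=\sum\theta^{[i]}\circ F_i$ is a sum of forms of positive degree in disjoint variables, so each of them is zero. Hence $\varphi(\fm\cap I_\XX)=0$.

\smallskip
\emph{Step 2: a filtration of $Q$.} Define the \emph{level} of $P\in\XX$ as the least $j$ such that $t_{i,j}(P)\neq0$ for some $i\in\caC$, or as $m+1$ if there is none. Number the points $P_1,\ldots,P_r$ so that the levels do not decrease, and put
\[
K_l=\varphi(\fm\cap I_{P_1}\cap\ldots\cap I_{P_l}),\qquad E_l=K_{l-1}/K_l.
\]
Then $K_0=Q$ and $K_r=0$. Each $E_l$ is a quotient of a homogeneous ideal of $T/I_{P_l}\cong\CC[z]$. This implies:

\smallskip
\noindent$(*)$ \emph{If $E_l$ is annihilated by a product of $c$ linear forms, none of which vanishes at $P_l$, then $\ell(E_l)\leq c$.}
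\smallskip

Let $P_l$ have level $j$, and let $\theta\in\fm$ be a form vanishing at $P_1,\ldots,P_{l-1}$. For $i\in\caC$, the ideal $J_{i,j-1}$ vanishes at $P_l,\ldots,P_r$. Thus $\theta J_{i,j-1}\subset I_\XX\subset F^\perp$, which means that
\[\theta^{[i]}\in F_i^\perp:J_{i,j-1}.\]
If $j\leq m$, choose $i\in\caC$ with $t_{i,j}(P_l)\neq0$. Then $t_{i,j}\theta^{[i]}\in(\fa_i)_{\geq2}$, so $t_{i,j}K_{l-1}=0$, and $(*)$ gives $\ell(E_l)\leq1$. If $j=m+1$, then $\theta^{[i]}\in\fa_i$, so $\fm_iK_{l-1}=0$ for every $i\in\caC$.

\smallskip
\emph{Step 3: the count.} Call $l$ \emph{long} if $\ell(E_l)\geq2$. In that case $P_l$ has level $m+1$. Moreover, $(*)$ gives $\fm_iE_l\neq0$ for every index $i$ involved in $P_l$. By Step 2 such an index is not in $\caC$, and it is not in $\caD\setminus\caD'$ either, since there $\fm_iQ=0$. So $P_l$ involves only indices in $\caD'$, and by hypothesis it involves at least two of them. A product of variables from two different rings $T^{[i]}$ annihilates $Q$, so $\ell(E_l)=2$ by $(*)$. If $\lambda$ is the number of long indices, we conclude that
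\[
r\geq\ell(Q)-\lambda\geq\sum_{i\in\caC}\rho(F_i)+\sum_{i\in\caD'}\big(\al(F_i)-2\big)-\lambda.
\]
If $\caD'$ has one element, then $\lambda=0$, and we get \eqref{eq:single}.

In general, fix $i\in\caD'$ and consider the chain $\fm_iM_i=\fm_iK_0\supset\ldots\supset\fm_iK_r=0$. It drops strictly at each long $l$ for which $P_l$ involves $i$, because then $\fm_iK_{l-1}\not\subset K_l$. So there are at most $\ell(\fm_iM_i)\leq\al(F_i)-3$ such $l$. Each long $l$ is counted for at least two values of $i$. Hence $2\lambda\leq\sum_{i\in\caD'}(\al(F_i)-3)$, and \eqref{eq:many} follows.
\end{proof}

We can now bound the length of non-split decompositions, with no assumption on the summands.

\begin{theorem}\label{thm:gap}
Let $F_i\in S^{[i]}_d$ be non-zero forms, and fix for each of them a test, of any degree $e_i$. Every decomposition of $F=\sum F_i$ which does not split has length at least
\[\rho(F_1)+\ldots+\rho(F_s)+d-2.\]
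\end{theorem}

\begin{proof}
Consider a non-split decomposition of length $r$. Let $p_i$ be the number of its pure terms of type $i$, and let $H_i\in S^{[i]}_d$ be $F_i$ minus the sum of these terms. The mixed terms add up to $\sum H_i$. By Proposition \ref{prop:sum},
\begin{equation}\label{eq:zero}
\rho(F_i)\leq p_i\quad\text{whenever }H_i=0.
\end{equation}
If all the $H_i$ are zero, the mixed terms are linearly dependent. Then there are at least $d+2$ of them, and we are done.

Otherwise we choose a set $\caD$ containing all $i$ with $e_i\geq2$, let $\caC$ be its complement, and delete the pure terms whose type is in $\caD$. The remaining $r-\sum_{i\in\caD}p_i$ points are apolar to $\sum_{i\in\caC}F_i+\sum_{i\in\caD}H_i$, and Proposition \ref{prop:count} applies to them.

\smallskip
\emph{Case 1: at least two indices have $e_i\geq2$ and $H_i\neq0$.} Take $\caD=\{i:e_i\geq2\}$. By \eqref{eq:many}, \eqref{eq:two} and \eqref{eq:zero},
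\[
r\geq\sum_{i\in\caC}\rho(F_i)+\sum_{i\in\caD}p_i+\sum_{i\in\caD,\ H_i\neq0}\frac{\al(H_i)-1}{2}
\geq\sum_{i=1}^s\rho(F_i)+2\cdot\frac{d-2}{2}.
\]

\emph{Case 2: at most one index has $e_i\geq2$ and $H_i\neq0$.} Let $k$ be this index if it exists, and otherwise any index with $H_k\neq0$. Take $\caD=\{i:e_i\geq2\}\cup\{k\}$. By \eqref{eq:single}, \eqref{eq:one} and \eqref{eq:zero},
\[
r\geq\sum_{i\in\caC}\rho(F_i)+\sum_{i\in\caD}p_i+\al(H_k)-2\geq\sum_{i=1}^s\rho(F_i)+d-2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $R=\sum\rk(F_i)$. A split decomposition has length at least $R$, with equality exactly when it is a sum of minimal decompositions of the $F_i$. By Theorem \ref{thm:gap}, any other decomposition has length at least $R+d-2>R$. This proves (i) and (ii).

For (iii), start from a minimal decomposition and pick terms $L^d\in S^{[1]}$ and $M^d\in S^{[2]}$. Replace them by the $d$ mixed terms on the right of
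\[L^d+M^d=\frac1d\sum_{\zeta^d=1}(L+\zeta M)^d.\qedhere\]
\end{proof}

\section{Waring loci}\label{sec:loci}

\subsection{Sums of monomials}

By \cite[Theorem 3.3]{CCO}, the forbidden locus of a monomial is the union of the coordinate hyperplanes corresponding to its variables of least exponent. Together with Theorem \ref{main}, this gives the following.

\begin{corollary}
Let $F=M_1+\ldots+M_s$ be a sum of pairwise coprime monomials of degree $d\geq3$. Then $[L]\in\caW_F$ if and only if, for some $i$, the form $L$ involves only variables of $M_i$ and has a non-zero coefficient on each variable of least exponent in $M_i$.
\end{corollary}

\subsection{The forms $x_0^a(x_1^2+\ldots+x_n^2)$ and $x_0^a(x_0^2+\ldots+x_n^2)$}

The forms $x_0^a(x_1^b+\ldots+x_n^b)$ and $x_0^a(x_0^b+\ldots+x_n^b)$ with $a+1\geq b\geq3$ are studied in \cite[Section 3.5]{CCO}, where the Waring locus is found to lie on $n$ lines. For $b=2$ it turns out to be dense.

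\begin{theorem}
Let $F=x_0^a(\varepsilon x_0^2+x_1^2+\ldots+x_n^2)$, with $a\geq1$, $n\geq2$ and $\varepsilon\in\{0,1\}$. Put $\Delta=X_1^2+\ldots+X_n^2$. Then
\[
\caF_F=\begin{cases}
V(\Delta)&\text{if }a\geq2,\\
V(X_0\Delta)&\text{if }a=1\text{ and }(n,\varepsilon)\neq(2,1),\\
V\big(X_0\Delta(X_0^2-3\Delta)\big)&\text{if }a=1\text{ and }(n,\varepsilon)=(2,1).
\end{cases}
\]
\end{theorem}

The cases with $a=1$ and $n=2$ are plane cubics, and they already appear in \cite{CCO}.

\begin{proof}
Let $J=(X_1,\ldots,X_n)$, let $t\in J$ be a general linear form, and put $\fa=(F^\perp:J)+(t)=(X_0^{a+1},t)+J^2$. This ideal has colength $(a+1)n$, which equals $\rk(F)$ by \cite[Propositions 4.4 and 4.9]{CCCGW}.

Let $\XX$ be the set of points of a minimal decomposition. The ideal $(I_\XX:J)+(t)$ is contained in $\fa$ and has colength $|\XX\setminus V(J)|$. Hence $[x_0]\notin\XX$ and $I_\XX+(t)=\fa$. It follows that $\dim(I_\XX)_2$ is $\binom n2$ if $a\geq2$, and $\binom n2+1$ if $a=1$.

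A quadric in $F^\perp$ has no term $X_0X_i$ with $i\geq1$, and it has no term $X_0^2$ if $a\geq2$. So in both cases $I_\XX$ contains $\binom n2$ independent quadrics in $X_1,\ldots,X_n$. The projection of $\XX$ from $[x_0]$ therefore imposes at most $n$ conditions on quadrics, and it spans $\PP^{n-1}$. The Hilbert function of a finite set increases strictly until it reaches the cardinality, so the projection consists of $n$ independent points $[y_1],\ldots,[y_n]$.

Grouping the terms accordingly gives $F=\sum f_i(x_0,y_i)$. After rescaling the $y_i$, a comparison of coefficients shows that
\[
\sum y_i^2=\sum_{i\geq1} x_i^2,\qquad f_i=x_0^ay_i^2+c_ix_0^{a+2},\qquad\sum c_i=\varepsilon.
\]
The first identity says that the $y_i$ form an orthonormal basis for $\Delta$. In the variables $X,Y$ dual to $x_0,y_i$ we have
\[f_i^\perp=\big(Y^3,\ X^{a+1}-\kappa c_iX^{a-1}Y^2\big),\qquad\kappa=\tbinom{a+2}{2}.\]
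This ideal has no square-free element of degree at most $a$. So each of the $n$ lines carries exactly $a+1$ points $[\xi x_0+y_i]$ of $\XX$, and the values $\xi$ are the roots of a square-free polynomial
\[\xi^{a+1}-\kappa c_i\,\xi^{a-1}+(\text{terms of degree at most }a-2).\]
Conversely, any orthonormal basis and any $n$ such polynomials with $\sum c_i=\varepsilon$ give a minimal decomposition.

Thus $V(\Delta)\subset\caF_F$. Any other point can be written as $[\xi x_0+y_1]$, with $y_1$ part of an orthonormal basis. If $a\geq2$, then $\xi$ is one of $a+1$ distinct numbers with sum zero, and these determine $c_1$. The other $c_i$ can be prescribed freely, since a general constant term makes the polynomial square-free. So the point lies in $\caW_F$.

If $a=1$, the conditions are $c_1=\xi^2/3$, $\sum c_i=\varepsilon$, and $c_i\neq0$ for all $i$. They can be met exactly when $\xi\neq0$ and, in case $n=2$, also $\xi^2\neq3\varepsilon$.
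\end{proof}

\section{Further results and open problems}\label{sec:more}

\subsection{One arbitrary summand}

To prove Theorem \ref{onesided} we need three upper bounds in terms of the apolar length. The first uses a scheme supported at one point, as in the work of Bernardi and Ranestad \cite{BR}.

\begin{lemma}\label{lem:cactus}
Every non-zero form $H$ of degree $d$ satisfies $\crk(H)\leq\al(H)-2$.
\end{lemma}

\begin{proof}
Let $x_0,\ldots,x_n$ be essential variables for $H$. Put $I=H^\perp\cap\CC[X_1,\ldots,X_n]$ and $B=\CC[X_1,\ldots,X_n]/I$. The ideal $IT\subset H^\perp$ is saturated and defines a scheme isomorphic to $\mathrm{Spec}\,B$. The subalgebra $B\subset T/H^\perp$ does not contain $X_0$, so $\ell(B)\leq\al(H)-1$.

If equality holds, then $B_d\neq0$ and $\dim B_{d-1}=n+1>\dim B_1$, so $B$ is not Gorenstein. An apolar scheme which is minimal under inclusion is Gorenstein \cite[Lemma 2.3]{BB}. Hence a proper subscheme of $\mathrm{Spec}\,B$ is apolar to $H$.
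\end{proof}

\begin{lemma}\label{lem:ternary}
A non-zero form $H$ of degree $d$ with at most three essential variables satisfies $\rk(H)\leq\al(H)-d$.
\end{lemma}

\begin{proof}
For one variable this is clear. For two variables, $\rk(H)\leq d$ and $\al(H)\geq2d$. So let $H$ have three essential variables. By Stanley's theorem \cite[Theorem 4.2]{St}, $h_H$ does not decrease up to degree $d/2$. In particular, $\al(H)-d\geq2d-1$.

\smallskip
\emph{Case 1: $t\circ H=y^{d-1}$ for non-zero linear forms $t$ and $y$.} If $t\circ y\neq0$, then $H$ is a multiple of $y^d$ plus a binary form, and $\rk(H)\leq d+1$. Otherwise $H=xy^{d-1}+g(y,z)$ in suitable coordinates, with $\partial g/\partial z\neq0$.

Suppose that $g+cy^d$ has rank $d$ for every $c\in\CC$, say $g+cy^d=L_cM_c^{d-1}$. Each $M_c$ divides $\partial g/\partial z$, so two values of $c$ give the same $M_c$ up to a scalar. This form then divides $y^d$. Hence $y^{d-1}$ divides $H$, and $H$ is binary, a contradiction. So $\rk(g+cy^d)\leq d-1$ for some $c$, and $H=(x-cy)y^{d-1}+(g+cy^d)$ has rank at most $2d-1$.

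\smallskip
\emph{Case 2: no non-zero first derivative of $H$ is a power of a linear form.} Then $(H^\perp)_{d-1}$ has no base points. Let $b$ be the least degree of a non-zero square-free form in $H^\perp$. By Bertini's theorem $2\leq b\leq d-1$, and such a form meets a general element of $(H^\perp)_{d-1}$ transversally. Hence
\[\rk(H)\leq b(d-1).\]
Again by Bertini's theorem, $(H^\perp)_{b-1}$ is zero or has a fixed square factor, and the same then holds in lower degrees. So $h_H(j)\geq2j+1$ for $j\leq b-1$. With $k=\min\{b-1,\lfloor d/2\rfloor\}$ we obtain
\[
\al(H)-d\geq\sum_{j=0}^d\big(2\min\{j,d-j,k\}+1\big)-d=2k(d-k)+1.
\]
If $d\geq2b-1$, then $k=b-1$, and the right side exceeds $b(d-1)$ by $(b-2)(d-2b+1)+1>0$.

If $d\leq2b-2$, then $d\geq4$ and the right side equals $\lfloor d^2/2\rfloor+1$. For $d=4$ this is $9=b(d-1)$. For $d\geq5$ we conclude by two theorems of De Paris: a ternary quintic has rank at most $10$ \cite{DP1}, and a ternary form of degree $d$ has rank at most $(d^2+6d+1)/4$ \cite{DP2}.
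\end{proof}

\begin{lemma}\label{lem:last}
Let $G$ be a form of degree $d$ with $n$ essential variables, where $n\leq3$ or $\rk(G)\leq n+3d-6$. If $G-H$ is a sum of $p$ powers of linear forms and $H\neq0$, then $\rk(G)\leq p+\al(H)-d$.
\end{lemma}

\begin{proof}
Suppose first that $n\leq3$. Set the variables which are not essential for $G$ to zero, and let $\bar H$ be the image of $H$. Then $G-\bar H$ is a sum of at most $p$ powers. If $\bar H=0$ we are done. Otherwise $\al(\bar H)\leq\al(H)$, and we apply Lemma \ref{lem:ternary} to $\bar H$.

Now suppose that $\rk(G)\leq n+3d-6$, and let $n'=h_H(1)$. By Lemma \ref{lem:ternary} we may assume that $n'\geq4$. We claim that $h_H(k)\geq4$ for $2\leq k\leq d-2$. By symmetry we may take $k\geq d/2$. Assume that $h_H(k)\leq3$. We use the theorems of Macaulay and Gotzmann \cite[Sections 4.2--4.3]{BH}.

If $k\geq3$, Macaulay's bound gives $n'=h_H(d-1)\leq3$, a contradiction. If $k=2$, then $d=4$ and Macaulay's bound forces $h_H=(1,4,3,4,1)$. By Gotzmann's persistence theorem, $(H^\perp)_2$ is then the space of quadrics containing a line. This makes $H$ binary, again a contradiction.

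The claim gives $\al(H)\geq2+2n'+4(d-3)$. Since $p\geq n-n'$, we get
\[p+\al(H)-d\geq n+n'+3d-10\geq\rk(G).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{onesided}]
For $i<s$, fix a test of degree one with $\rho(F_i)=\rk(F_i)$. Given a decomposition of $F$ of length $r$, define $p_i$ and $H_i$ as in the proof of Theorem \ref{thm:gap}.

(i) Delete the pure terms of type $s$ and apply Proposition \ref{prop:count} with $\caD=\{s\}$. Together with Lemma \ref{lem:cactus}, and with the convention $\crk(0)=0$, this gives
\[r\geq\sum_{i<s}\rk(F_i)+p_s+\crk(H_s)\geq\sum_{i<s}\rk(F_i)+\crk(F_s).\]

(ii) Suppose that the decomposition does not split. We have $p_i\geq\rk(F_i)$ whenever $H_i=0$. If all the $H_i$ vanish, then $r\geq\sum\rk(F_i)+d+2$. Otherwise choose $k$ with $H_k\neq0$, taking $k=s$ if possible. Put $\caD=\{k,s\}$ and delete the pure terms whose type is in $\caD$. By \eqref{eq:single},
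\[r\geq\sum_{i\neq k}\rk(F_i)+p_k+\al(H_k)-2.\]
Using \eqref{eq:one} if $k<s$, and Lemma \ref{lem:last} if $k=s$, we obtain $r\geq\sum\rk(F_i)+d-2$. We conclude as in the proof of Theorem \ref{main}.
\end{proof}

\subsection{Open problems}

We end with two questions that our methods do not settle.

\smallskip
(1) Call a decomposition of $F_1+\ldots+F_s$ \emph{connected} if no subset of its terms adds up to $\sum_{i\in I}F_i$ for a non-empty proper subset $I\subset\{1,\ldots,s\}$. If the summands are computable, must a connected decomposition have length at least $\sum\rk(F_i)+(s-1)(d-2)$? Theorem \ref{main} gives the case $s=2$.

\smallskip
(2) Does Lemma \ref{lem:ternary} hold in four variables? If so, our proof extends Theorem \ref{onesided}(ii) to every form $F_s$ with $n\leq4$.

\begin{thebibliography}{CCCGW}

\bibitem[BR]{BR} A. Bernardi and K. Ranestad, \emph{On the cactus rank of cubic forms}, J. Symbolic Comput. 50 (2013).

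\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[BB]{BB} W. Buczy\'nska and J. Buczy\'nski, \emph{Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes}, J. Algebraic Geom. 23 (2014).

\bibitem[BT]{BT} J. Buczy\'nski and Z. Teitler, \emph{Some examples of forms of high rank}, Collect. Math. 67 (2016).

\bibitem[CCC]{CCC} E. Carlini, M. V. Catalisano and L. Chiantini, \emph{Progress on the symmetric Strassen conjecture}, J. Pure Appl. Algebra 219 (2015).

\bibitem[CCCGW]{CCCGW} E. Carlini, M. V. Catalisano, L. Chiantini, A. V. Geramita and Y. Woo, \emph{Symmetric tensors: rank, Strassen's conjecture and $e$-computability}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 18 (2018); arXiv:1506.03176.

\bibitem[CCG]{CCG} E. Carlini, M. V. Catalisano and A. V. Geramita, \emph{The solution to the Waring problem for monomials and the sum of coprime monomials}, J. Algebra 370 (2012).

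\bibitem[CCO]{CCO} E. Carlini, M. V. Catalisano and A. Oneto, \emph{Waring loci and the Strassen conjecture}, Adv. Math. 314 (2017); arXiv:1605.00384.

\bibitem[CGV]{CGV} E. Carlini, C. Guo and E. Ventura, \emph{Real and complex Waring rank of reducible cubic forms}, J. Pure Appl. Algebra 220 (2016).

\bibitem[DP1]{DP1} A. De Paris, \emph{Every ternary quintic is a sum of ten fifth powers}, Internat. J. Algebra Comput. 25 (2015).

\bibitem[DP2]{DP2} A. De Paris, \emph{The asymptotic leading term for maximum rank of ternary forms of a given degree}, Linear Algebra Appl. 500 (2016).

\bibitem[IK]{IK} A. Iarrobino and V. Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[Li1]{Li1} J. Li, \emph{Upper bounds on the Strassen CP rank gap and symmetric rank gap of third-order tensors}, arXiv:2611.04502.

\bibitem[Li2]{Li2} J. Li, \emph{Generic rank additivity for direct sums of third-order complex cubical tensors}, arXiv:2612.48074.

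\bibitem[LP]{LP} B. Lovitz and F. Petrov, \emph{A generalization of Kruskal's theorem on tensor decomposition}, Forum Math. Sigma 11 (2023).

\bibitem[RS]{RS} K. Ranestad and F.-O. Schreyer, \emph{On the rank of a symmetric form}, J. Algebra 346 (2011).

\bibitem[Sh1]{Sh1} Y. Shitov, \emph{Counterexamples to Strassen's direct sum conjecture}, Acta Math. 222 (2019).

\bibitem[Sh2]{Sh2} Y. Shitov, \emph{Higher rank substitutions for tensor decompositions. I. Direct sum conjectures}, preprint, 2023.

\bibitem[St]{St} R. P. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978).

\bibitem[T]{T} Z. Teitler, \emph{Sufficient conditions for Strassen's additivity conjecture}, Illinois J. Math. 59 (2015).

\end{thebibliography}

\end{document}
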